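\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathfrak o}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\dbar}{\bar\partial}

\title{Integer curve counts from holomorphic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukaya and Ono proposed, and Parker constructed, integer counts of pseudo-holomorphic curves in a compact symplectic manifold. We give a short construction of such counts in every genus. After stabilization, a global Kuranishi chart becomes an open subset of a complex orbifold with a holomorphic obstruction bundle. There, normally complex sections need no auxiliary structure, and Sard's theorem replaces transversality to Whitney stratifications.
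\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov--Witten invariants are fractions because each curve is weighted by the reciprocal of its number of automorphisms. Fukaya and Ono \cite{FO} suggested a remedy: perturb $\dbar$ to a single-valued section which is complex in the directions normal to the curves with automorphisms, and count the solutions which have none. Parker carried this out in \cite{P}. We give a simpler proof of his result for compact symplectic manifolds.

Let $(X,\omega)$ be a compact symplectic manifold with a tame almost complex structure $J$. Consider triples $(C,\Gamma,f)$, where $C$ is a compact connected nodal curve, $\Gamma$ is a finite group acting on $C$, and $f:C\to X$ is continuous and $\Gamma$-invariant. A \emph{type} $\co$ is a class of such triples under isomorphisms and deformations which smooth no nodes. Let $d(\co)$ be the real index of the $\Gamma$-invariant part of the linearized $\dbar$ equation, with the complex structure of $C$ varying and the nodes kept. A type with no nodes and trivial group is a pair $(g,\beta)$ with $\beta\in[\Sigma_g,X]/MCG(\Sigma_g)$, and $d(g,\beta)$ is the usual expected dimension.

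\begin{thm}\label{main}
The moduli space of stable $J$-holomorphic curves of a given genus and homology class has a Kuranishi chart whose section has arbitrarily $C^0$-small, single-valued, normally complex perturbations with the following properties. The zero set $\N$ is compact, and for each type $\co$ of that genus and class:
\begin{enumerate}
\item The set $\N_\co\subset\N$ of points of type $\co$ is a smooth oriented manifold of dimension $d(\co)$.
\item $\overline{\N_\co}\setminus\N_\co$ is covered by finitely many smooth manifolds of dimension at most $d(\co)-2$.
\item For each $k\geq0$, evaluation at $k$ points of the curves in $\overline{\N_\co}$ defines a class
\[[\N_\co^{+k}]\in H_{d(\co)+2k}(X^k;\Z)\]
which depends only on $\co$, $k$ and the deformation class of $\omega$.
\end{enumerate}
In particular, if $\alpha_1,\dots,\alpha_k\in H^*(X;\Z)$ have total degree $d(g,\beta)+2k$, the integer
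\[n_{g,\beta}(\alpha_1,\dots,\alpha_k):=\langle\alpha_1\times\dots\times\alpha_k,[\N_{g,\beta}^{+k}]\rangle\]
is a symplectic deformation invariant. It is the signed number of curves in $\N_{g,\beta}$ passing through generic cycles dual to the $\alpha_i$.
\end{thm}

A point of the chart is a curve with finite-dimensional auxiliary data, and the group in its type consists of the automorphisms preserving those data.

This is the result described in the introduction to \cite{P} and established in its Sections 4.2 and 5, together with the invariants for other types from its Section 6.4. Our one analytic input is the construction of global Kuranishi charts in \cite{HS}, which involves no perturbation of the Kuranishi section and no integrality. It replaces the Kuranishi structures which \cite{P} imports from \cite{P2}. Parker's perturbation results also allow exploded manifolds as targets. That extension is not proved here; see Section \ref{further}.

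\subsection{Outline of the construction}

Suppose that the chart is a complex orbifold and its obstruction bundle is holomorphic. A normally complex section is then locally a sum $\sum h_i\sigma_i$ of equivariant holomorphic sections $\sigma_i$ multiplied by smooth invariant functions $h_i$. Parker makes this supposition to explain the idea, and much of \cite{P} goes into doing without it.

Our first step is to arrange that it holds. We embed the chart using a real representation of its compact symmetry group, complexify both the representation and the group, and use a Grassmannian to classify the stabilized obstruction bundle. Any two of the resulting \emph{holomorphic models} are dominated by a third through holomorphic submersions.

The second step avoids defining transversality for a single section. We use a family of sections in which the parameters move all the coefficients $h_i$ freely. The zero set of the whole family is locally the product of $\R^l$ with the complex analytic set
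\[\mathbf Z=\Big\{(y,c):\sum c_i\sigma_i(y)=0\Big\},\]
so each of its strata has codimension $2$ boundary. The condition on the family survives the addition of other normally complex terms. Independence of the perturbation therefore follows from linear interpolation, and independence of the model from the implicit function theorem.

\subsection{Example: a rigid curve with automorphisms}

The local model for a rigid curve with automorphism group $\Gamma$ is a complex representation $V$ and an equivariant real-linear isomorphism $s:V\to V$; see \cite[Section 1.2]{P}. Let $t$ be a generic member of one of our families, and let $n_I$ be the signed number of its zeros in $V$ with stabilizer exactly $I$.

At such a zero, the derivative of $t$ on the invariant complement of $V^I$ is complex linear, because the $h_i$ have no derivative in those directions. By Lemma \ref{generators}, every $I$-equivariant complex linear map occurs as this derivative for some coefficients. Failure of invertibility is thus a proper analytic condition, which a generic $t$ avoids. The zero then has the same sign in $V^{I'}$ for all $I'\leq I$, and comparing degrees gives
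\[\sum_{I\geq I'}n_I=\operatorname{sign}\det(s|_{V^{I'}}).\]
These equations determine the contribution $n_{\{1\}}/|\Gamma|$, and they are the equations from which Parker computes it in \cite[Lemma 1.3]{P}. If $\Z/2$ acts on $\C$ by sign and $s(z)=\bar z$, the contribution is $-1$, while the rational count is $-1/2$.

\subsection{Comparison to earlier constructions}

Normally complex perturbations, the set $\mathbf Z$, and the use of its codimension $2$ boundary come from \cite{FO}. The description by holomorphic sections and the division into types follow \cite{P}. Parker's proof builds compatible tubular neighborhoods of all strata in all charts. It then defines transversality using Whitney stratifications of $\mathbf Z$, and compares this notion between polynomial degrees, strata and charts.

The closest work, and the simplest complete treatment known to us, is that of Bai and Xu \cite{BX}, who also start from global charts. They use equivariant smoothing theory, a `straightening' by compatible tubular neighborhoods, and functorial properties of canonical Whitney stratifications. Those stratifications remain central in the recent extension \cite{Xu}. Abouzaid and Bai \cite{AB} replace them with functorial resolution of singularities, and obtain invariants in complex bordism. None of these ingredients is needed below.

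Our embedding step is the Pontryagin--Thom construction, arranged as in the definition of the topological index \cite{AS}. Its relation to derived orbifolds is developed by Pardon \cite{Pardon}. Comparing two models through a fiber product imitates the double framing argument of \cite{AMS}. Lemmas \ref{generators}, \ref{embedding} and \ref{KN} are versions of results from \cite{Schwarz}, \cite{Mostow,Palais} and \cite{KN}, and we include their proofs. As far as we know, it is new to use these tools to make the chart holomorphic, and to define the counts by a whole family so that no stratifications need be compared.

\section{Finite group actions}

Let a finite group $\Gamma$ act linearly on $\C^n$ and on a complex vector space $W$. The actions need not be effective, and $\Gamma$ acts trivially on all parameters.

\begin{defn}
A family $\psi(y,a)$ of equivariant maps from an open subset of $\C^n$ to $W$, with real parameters $a$, is normally complex if near each point $(y_0,a_0)$
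\[\psi(y,a)=\Psi(h(y,a),y),\]
where $h$ is a smooth $\Gamma_{y_0}$-invariant map to some $\C^p$, and $\Psi$ is holomorphic and $\Gamma_{y_0}$-equivariant.
\end{defn}

This does not depend on holomorphic coordinates, so it makes sense for sections of a holomorphic vector bundle over a complex orbifold. Normally complex sections are closed under addition and multiplication by smooth invariant functions. They approximate any continuous section uniformly on compact sets. Indeed, the value of a section at $y$ is fixed by the stabilizer, so it extends to a constant section in a linear chart at $y$, and we may combine such sections with a partition of unity.

\begin{lemma}\label{generators}
There are equivariant polynomial maps $\sigma_1,\dots,\sigma_q:\C^n\to W$ such that, near any point $(y_0,a_0)$, every normally complex family has the form $\sum h_i(y,a)\sigma_i(y)$ with $h_i$ smooth and $\Gamma_{y_0}$-invariant.
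\end{lemma}

\begin{proof}
Take the maps
\[\sigma_{\alpha,w}(y):=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}(\gamma y)^\alpha\,\gamma^{-1}w,\]
where $w$ runs through a basis of $W$, and $\alpha$ through the multi-indices with entries less than $|\Gamma|$. It suffices to expand $\Psi(c,y)$ in these with invariant holomorphic coefficients.

Let $\Lambda$ be the product over $i$ of the finite sets $\{(\gamma y_0)_i:\gamma\in\Gamma\}$. Extend $\Psi(c,\cdot)$ equivariantly to a neighborhood of the orbit of $y_0$, and by zero near the other points of $\Lambda$. For $y$ near $y_0$, divide $\Psi(c,x)$ successively by the polynomials
\[Q_i(x_i)=\prod_\gamma\big(x_i-(\gamma y)_i\big).\]
The remainder has the form $\sum R_{\alpha,w}(c,y)x^\alpha w$. In one variable, the remainder on division by $Q$ is Hermite's integral around the roots,
\[\frac1{2\pi i}\oint\frac{Q(\zeta)-Q(x)}{(\zeta-x)Q(\zeta)}\Psi(\zeta)\,d\zeta.\]
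Hence $R_{\alpha,w}$ is a holomorphic function of $c$ and of the coefficients of the $Q_i$, which are invariant polynomials in $y$. The remainder agrees with $\Psi$ at $x=\gamma y$, so
\[\Psi(c,y)=\gamma^{-1}\Psi(c,\gamma y)=\sum R_{\alpha,w}(c,y)(\gamma y)^\alpha\gamma^{-1}w.\]
Average over $\gamma$.
\end{proof}

We call any finite list of locally defined equivariant holomorphic maps with this property a list of \emph{generators}. Expanding constant maps shows that the values of generators at $y$ span $W^{\Gamma_y}$.

\begin{lemma}\label{implicit}
Let $D$ be a complex representation, and let $\tau(y,v,b)$ be a normally complex family of maps from an open subset of $\C^n\times D$ to $D$. Let $v=\phi_b(y)$ be a smooth equivariant solution of $\tau=0$ along which $\partial_v\tau$ is invertible. Then $\theta(y,\phi_b(y),b)$ is normally complex whenever $\theta(y,v,b)$ is.
\end{lemma}

\begin{proof}
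Work near $(y_0,b_0)$, and replace $\Gamma$ by the stabilizer of $y_0$, which also fixes $\phi_{b_0}(y_0)$. Write $v=(v',v'')$, with $v'\in D^\Gamma$ and $v''$ in the invariant complement $D''$. The $D''$ component of $\tau$ has the form $\Theta(h(y,v,b),y,v',v'')$ with $\Theta$ holomorphic and $h$ invariant.

At the base point, $h$ has zero derivative along $D''$. So $\partial_{v''}\Theta$ is the $D''$ block of the equivariant isomorphism $\partial_v\tau$, and is invertible. The holomorphic implicit function theorem solves $\Theta(c,y,v',v'')=0$ as $v''=\Phi(c,v',y)$, with $\Phi$ holomorphic and equivariant. Therefore
\[\phi''_b(y)=\Phi\big(h(y,\phi_b(y),b),\ \phi'_b(y),\ y\big).\]
The first two arguments are smooth invariant functions of $(y,b)$, so $\phi_b$ is normally complex. Substitute this into a local expression for $\theta$.
\end{proof}

\section{Holomorphic models}

\subsection{Global Kuranishi charts}

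A \emph{base} consists of a compact Lie group $G$, a holomorphic family of nodal curves $\mathcal C\to B$ which is versal at each point of a complex manifold $B$, and a holomorphic action of the complexification $G_\C$ on this family. A space is \emph{fibrewise smooth} over $B$ if it is locally the product of an open subset of $B$ with $\R^n$, and transition maps have continuous derivatives of all orders in the $\R^n$ directions. This is called rel-$C^\infty$ in \cite{HS}.

\begin{defn}\label{chart}
A chart $\K=(\T,E,s,f)$ consists of
\begin{itemize}
\item a fibrewise smooth $G$-manifold $\pi:\T\to B$ with finite stabilizers;
\item a real $G$-vector bundle $E$, with a continuous equivariant section $s$ whose zero set is compact;
\item a continuous invariant map $f:\pi^*\mathcal C\to X$;
\item a stable complex structure on the virtual tangent bundle
\[T^{\rm vert}\T+\pi^*TB-\mathfrak g-E.\]
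\end{itemize}
As a real virtual representation of the stabilizer, each virtual tangent space must be the index of the linearized $\dbar$ equation, including all deformations of the domain. The chart is smooth if $\T$ is a smooth $G$-manifold and $\pi$ is a smooth submersion. Even then, $E$, $s$ and $f$ need only be continuous.
\end{defn}

A stable complex structure on a difference $A-A'$ is given by complex $G$-bundles $I^\pm$ and a real isomorphism $A\oplus I^-\cong A'\oplus I^+$, up to homotopy and addition of a complex bundle to both sides. We freely shrink $\T$ to an invariant neighborhood of $s^{-1}(0)$. In particular, we may assume that any given complex $G$-bundle is a summand of the trivial bundle of a representation \cite{Segal}.

The following is the stably complex, fibrewise smooth form of \cite[Theorem 1.1]{HS} proved in that paper. The bases which occur are varieties of curves embedded in a projective space or a product of two projective spaces.

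\begin{thm}[Hirschi--Swaminathan]\label{HS}
The moduli space of stable $J$-holomorphic curves of a given genus and homology class is $s^{-1}(0)/G$ for a chart built from $J$ and auxiliary choices. Two such charts are related by shrinking, and by the following moves and their inverses, which preserve the stable complex structure and the curves over $s^{-1}(0)$.
\begin{enumerate}
\item[(a)] Replace $\T$ by the total space of a fibrewise smooth $G$-vector bundle, adding this bundle to $E$ and its tautological section to $s$.
\item[(b)] Replace $\T$ by an equivariant fibrewise smooth principal $G'$-bundle over it, and $G$ by $G\times G'$.
\item[(c)] Replace $B$ by $B'$, where $B'\to B$ is an equivariant holomorphic submersion and $\pi$ factors through an equivariant fibrewise submersion $\T\to B'$.
\end{enumerate}
If $J_0$ and $J_1$ are tamed by $\omega$, there are charts for them over one base which form the two ends of a fibrewise smooth, stably complex chart with boundary.
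\end{thm}

Let $j:\T\to\T'$ be an equivariant fibrewise smooth embedding over $B$, with normal bundle $N$. Choose an equivariant fibrewise tubular neighborhood $r:O\to\T$, and let $\nu$ be the tautological section of $r^*N$. The \emph{pushforward}
\[j_*\K:=\big(O,\ r^*(E\oplus N),\ r^*s\oplus\nu,\ r^*f\big)\]
has the same zero set and virtual tangent bundle as $\K$. A \emph{homotopy} is a family of charts on the slices of an open subset of $\T'\times[0,1]$, with compact total zero set.

The usual proofs of existence and uniqueness of tubular neighborhoods work fibrewise. Consequently the homotopy class of $j_*\K$ depends only on the isotopy class of $j$, and $(j'j)_*\K$ is homotopic to $j'_*j_*\K$. Changing $f$ away from $s^{-1}(0)$ is also a homotopy, because near $s^{-1}(0)$ the two maps are joined by short geodesics in $X$.

\begin{lemma}\label{embedding}
After shrinking, there is an equivariant fibrewise smooth map $\iota$ from $\T$ to a real representation $V_\R$ such that $(\pi,\iota)$ is a fibrewise embedding and every $\iota(x)$ has finite stabilizer. If the chart is smooth, $\iota$ may be chosen smooth.
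\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, the functions lying in finite-dimensional invariant subspaces are dense among fibrewise smooth functions, and likewise among smooth ones. So they separate points, and their differentials span each vertical cotangent space. Each such subspace gives an equivariant map to its dual.

Fix $x$. For a large enough subspace, this map is a fibrewise immersion at $x$. The image of $x$ also has stabilizer $G_x$, since descending chains of closed subgroups terminate. Immersion and finiteness of the stabilizer are open conditions, so one subspace achieves both on a compact neighborhood of $s^{-1}(0)$. The pairs of distinct points of this neighborhood identified by $(\pi,\iota)$ then form a compact set, and one more enlargement separates them.
\end{proof}

In particular, every chart has a smooth pushforward $(\pi,\iota)_*\K$, because an open subset of $B\times V_\R$ is a smooth manifold.

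\subsection{Existence of models}

For a smooth chart, put $\T_\C:=G_\C\times_G\T$. It has a proper $G_\C$ action and an equivariant submersion to $B$. The data $E,s,f$ extend equivariantly to it, and $\T_\C/G_\C=\T/G$.

\begin{defn}
A holomorphic model of a smooth chart consists of
\begin{itemize}
\item a complex manifold $\tilde Y$ with a proper holomorphic $G_\C$ action with finite stabilizers, and an equivariant holomorphic submersion to $B$;
\item an equivariant holomorphic vector bundle $F$ on $\tilde Y$;
\item an equivariant smooth embedding $j:\T_\C\to\tilde Y$ over $B$, with normal bundle $N$;
\item an equivariant real isomorphism $j^*F\cong E\oplus N$.
\end{itemize}
The resulting identification of the virtual tangent bundle with $j^*(T\tilde Y-\mathfrak g_\C-F)$ must respect stable complex structures.
\end{defn}

Given a model, push forward along $j$, extend the identity of $j^*F$ to a complex isomorphism $r^*j^*F\cong F$, and divide by $G_\C$. The result is a \emph{holomorphic chart}, well defined up to homotopy. It consists of a complex orbifold $Y=\tilde Y/G_\C$ carrying a versal family of curves and a holomorphic bundle $F$, together with continuous data $s$ and $f$ over an open subset $O\subset Y$. Here $s$ is a section of $F$ with compact zero set. Homotopies of holomorphic charts keep $Y$ and $F$ fixed.

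\begin{lemma}\label{KN}
Let $V=V_\R\otimes\C$, with an invariant Hermitian product induced from $V_\R$. Let $M$ be the set of $v\in V$ with finite stabilizer in $G$ such that $\langle\xi v,v\rangle=0$ for all $\xi\in\mathfrak g$. Then $M$ is a submanifold containing all real vectors with finite stabilizer, and $G_\C\times_GM\to V$ is a diffeomorphism onto an open set $V^{s}$.
\end{lemma}

\begin{proof}
Real vectors satisfy the equations because $\xi$ is skew. The derivative of $\langle i\xi v,v\rangle$ in the direction $i\xi v$ is $2|\xi v|^2$. So $M$ is cut out transversely, $i\mathfrak gv$ is a complement to $T_vM$, and our map is a local diffeomorphism.

As $G_\C=G\exp(i\mathfrak g)$, for injectivity it suffices to consider the case that $v$ and $e^{i\xi}v$ both lie in $M$. The function $|e^{i\lambda\xi}v|^2$ then has critical points at $\lambda=0$ and $\lambda=1$, and its second derivative is $4|\xi e^{i\lambda\xi}v|^2$. Hence $\xi v=0$, so $\xi=0$.
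\end{proof}

\begin{prop}\label{existence}
Every smooth chart has a holomorphic model. A homotopy of smooth charts has a family of models with $\tilde Y$ and $F$ fixed.
\end{prop}

\begin{proof}
Lemmas \ref{embedding} and \ref{KN} give an embedding of $\T_\C$ in
\[B\times V^s=G_\C\times_G(B\times M),\]
on which $G_\C$ acts properly with finite stabilizers. Let $N_0$ be the normal bundle. The virtual tangent bundle is
\[T(B\times V^s)-\mathfrak g_\C-(E\oplus N_0).\]
Its stable complex structure is therefore represented by a complex structure on $E\oplus N_0\oplus V'$, for some complex representation $V'$.

This complex bundle is a summand of the trivial bundle of a representation $W$. It is thus the pullback of the tautological bundle $S$ under an equivariant map $\kappa$ to a Grassmannian $Gr$ of $W$, and we may take $\kappa$ smooth. Set
\[\tilde Y:=B\times V^s\times V'\times Gr,\qquad F:=S\oplus TGr,\]
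and let $j$ be the equivariant extension of $(\pi,\iota,0,\kappa)$. Its normal bundle is $N=N_0\oplus V'\oplus\kappa^*TGr$, so $j^*F\cong E\oplus N$ as required. The same choices can be made over a neighborhood of the compact zero set of a homotopy.
\end{proof}

\subsection{Comparing models}\label{raising}

Let $(\tilde Y,F,j)$ be a model. Suppose that $p:\tilde Y'\to\tilde Y$ is an equivariant holomorphic submersion, and that $j'$ is a smooth equivariant lift of $j$. Put $L:=\ker dp$. The normal bundle of $j'$ is $N\oplus j'^*L$, so $(\tilde Y',p^*F\oplus L,j')$ is another model. We call this operation \emph{raising}.

To describe the new holomorphic chart, shrink $O$ and extend the lift to a smooth section $\phi$ of $p$ over $O$. Then $j'=\phi j$, and we may take the tubular neighborhood of $\phi(O)$ along the fibers of $p$. Up to homotopy, the new chart therefore has
\begin{equation}\label{raised}
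F'=p^*F\oplus L,\qquad s'=p^*s\oplus\tau,\qquad f'=p^*f.
\end{equation}
Here $\tau$ is a smooth section of $L$ which vanishes exactly on $\phi(O)$, and whose derivative along the fibers is the identity there.

\begin{prop}\label{domination}
Any two models of a smooth chart can be raised until their holomorphic charts are homotopic.
\end{prop}

\begin{proof}
Raise both to $\tilde Y:=\tilde Y_1\times_B\tilde Y_2$, using the lift $j=(j_1,j_2)$. They now differ only in their bundles $F_1,F_2$ and the isomorphisms
\[j^*F_1\cong E\oplus N\cong j^*F_2.\]
Both isomorphisms induce the given stable complex structure. Hence, after adding a complex representation $V$, their composite is homotopic to a complex linear isomorphism $\chi$, which we may take smooth. Adding $V$ is the result of raising to $\tilde Y\times V$, so assume that this has been done.

Finally, raise both models to the holomorphic fiber bundle $\operatorname{Iso}_\C(F_1,F_2)\to\tilde Y$, using $\chi$ as the lift. There the two bundles are holomorphically isomorphic, and their identifications with the sum of $E$ and the normal bundle are homotopic. This gives a homotopy between the sections.
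\end{proof}

\section{Normally complex perturbations}

Fix a holomorphic chart, a metric on $F$, and a compact neighborhood $K\subset O$ of $s^{-1}(0)$. All dimensions and ranks are real.

Each $y\in O$ has a type, given by its curve, its stabilizer and the map $f$. In an orbifold chart $(U,\Gamma)$, let $U_{I,\ell}$ be the set of points with stabilizer exactly $I$ and exactly $\ell$ nodes. It is a difference of two analytic sets, and by versality it is a complex manifold. The type is locally constant on it. So the points of type $\co$ form a complex manifold $O_\co$, over which the vectors of $F$ fixed by the stabilizer form a holomorphic bundle $F_\co$. The index condition in Definition \ref{chart} gives
\[\dim O_\co-\operatorname{rank}F_\co=d(\co).\]

\subsection{Ample families}

\begin{defn}
Let $P\subset\R^m$ be open and convex. A normally complex family $t_a$, $a\in P$, of sections of $F$ near $K$ is ample if, near each point of $K\times P$, it has an expression $\sum_{i=1}^qh_i\sigma_i$ in generators for which $\partial h/\partial a$ is onto $\C^q$. It is a perturbing family if in addition $|t_a-s|<|s|$ on $\partial K$ for all $a$.
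\end{defn}

We shall repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] If some of the parameters already make a family ample, it stays ample when we add a normally complex family independent of those parameters.
\end{itemize}
This holds because the added family can be expanded in the same generators.

Cover $K$ by the interiors of the supports of finitely many bump functions $\chi_j$, chosen so that some $\chi_j$ is nonzero at each point and each is supported in an orbifold chart with generators $\sigma_{ij}$. By $(*)$, the family
\begin{equation}\label{theta}
\theta_a:=\sum a_{ij}\chi_j\sigma_{ij},\qquad a_{ij}\in\C,
\end{equation}
is ample. Add it to a normally complex approximation of $s$, and restrict $a$ to a small ball. This gives perturbing families as close to $s$ as we wish.

For a perturbing family, let $Z\subset K\times P$ be the zero set and $Z_\co$ its part of type $\co$. The set $Z$ is proper over $P$ and avoids $\partial K\times P$.

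\begin{prop}\label{strata}
$Z_\co$ is a smooth oriented manifold of dimension $d(\co)+m$. Locally, $\overline{Z_\co}\setminus Z_\co$ is a finite union of smooth manifolds of dimension at most $d(\co)+m-2$, each consisting of points of one type.
\end{prop}

\begin{proof}
Generators span the fibers of $F_\co$. So ampleness makes $t$ a transverse section of $F_\co$ over $O_\co\times P$, and the complex structures orient its zero set.

Near a zero, choose a linear map $\rho:\R^m\to\R^{m-2q}$ such that $(h,\rho)$ has invertible derivative in $a$. Then
\[(y,a)\mapsto\big(y,h(y,a),\rho(a)\big)\]
is an equivariant local diffeomorphism. It preserves types, and takes $Z$ to $\mathbf Z\times\R^{m-2q}$, where
\[\mathbf Z=\Big\{(y,c)\in U\times\C^q:\sum c_i\sigma_i(y)=0\Big\}.\]
The part of $\mathbf Z$ over $U_{I,\ell}$ is a holomorphic vector bundle over $U_{I,\ell}$, and a difference of two analytic sets. Its components are therefore locally finite. The closure of each is an irreducible analytic set, and the points added in taking the closure form an analytic subset of smaller complex dimension \cite[Chapter 1]{Chirka}.

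Cut the added points into manifolds by intersecting with the $U_{I',\ell'}$ and repeatedly removing singular loci. This decomposition is $\Gamma$-invariant and stabilizers are constant on each piece, so it descends to the orbifold.
\end{proof}

By Sard's theorem, almost every $a$ is a regular value for the projections to $P$ of all the $Z_\co$ and of countably many of these manifolds covering their boundaries. For such $a$, put $\N:=t_a^{-1}(0)\cap K$. This set is compact, so finitely many of the local descriptions cover it, and it satisfies (1) and (2) of Theorem \ref{main}.

\begin{remark}
Only the covering in (2) is needed for the invariants. If the local decompositions are refined to any Whitney stratifications, Thom's isotopy lemma shows that $\overline{\N_\co}\setminus\N_\co$ is exactly the union of the resulting manifolds, as stated in \cite{P}.
\end{remark}

\subsection{The homology class}

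We use Borel--Moore homology with integer coefficients \cite[Chapter V]{Bredon}. Call a locally compact metrizable space $A$ an \emph{$n$-cycle} if it has an open subset $A^\circ$ which is an oriented $n$-manifold, with complement covered by countably many manifolds of dimension at most $n-2$. The complement then has covering dimension at most $n-2$, so its homology vanishes above that degree. Hence $H_n^{BM}(A)\to H_n^{BM}(A^\circ)$ is an isomorphism, and $A$ has a fundamental class.

Let $A$ be the space of points of $\overline{Z_\co}$ together with $k$ points on the corresponding curve, modulo the stabilizer. Over each manifold in Proposition \ref{strata}, $A$ is a fiber bundle whose fiber $C^k/\Gamma$ is a compact complex space of pure complex dimension $k$. So $A$ is a cycle of dimension $d(\co)+m+2k$, with $A^\circ$ the set of regular points of the fibers over $Z_\co$. Evaluation is a proper map $A\to X^k\times P$. Define the \emph{class of the family} to be the image of $[A]$ in
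\[H^{BM}_{d(\co)+m+2k}(X^k\times P)=H_{d(\co)+2k}(X^k;\Z).\]
It is unchanged if we shrink $P$, or add parameters on which the family does not depend.

For a regular value $a$ as above, the slice of $A$ over $a$ is a compact cycle. The cap product of $[A]$ with the Thom class of $a\in P$ is a class on this slice which restricts to the fundamental class of its manifold part. It is therefore the fundamental class of the slice. So the class of the family is the class $[\N_\co^{+k}]$ represented by the curves in $\overline{\N_\co}$ with $k$ points.

\begin{prop}\label{homotopy}
This class depends only on the homotopy class of the holomorphic chart.
\end{prop}

\begin{proof}
Let $t^0_a$ and $t^1_b$ be perturbing families for the same $K$ and metric. Choose a smooth map $\lambda:\R\to[0,1]$ equal to $0$ near $-\infty$ and $1$ near $+\infty$. By $(*)$,
\[(1-\lambda(x))\,t^0_a+\lambda(x)\,t^1_b\]
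is a perturbing family with parameters $(a,b,x)$. Restricting $x$ to either end of $\R$ shows that its class is that of both $t^0$ and $t^1$.

Given two choices of $K$ and metric, a family close enough to $s$ is a perturbing family for both, with the same zero set. Given a homotopy, construct a perturbing family as above over a compact neighborhood of its zero set in $Y\times[0,1]$, and pull it back by $\lambda$. Proposition \ref{strata} and the definition of the class apply unchanged when $O,K,s,f$ vary with $x$. Again restrict to the two ends of $\R$.
\end{proof}

\begin{prop}\label{submersion}
Raising a model does not change the class.
\end{prop}

\begin{proof}
Use the notation of (\ref{raised}). Near a point of $\phi(O)$, the map $p$ is a projection $U_j\times D_j\to U_j$ with the stabilizer acting linearly on both factors. The fiber coordinate $v_j$ trivializes $L$, and $\phi$ is given by an equivariant map $v_j=\phi_j(y)$. Any two choices of $\tau$ are linearly homotopic near $\phi(O)$, so we may take
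\[\tau=\sum_j\chi_j(y)\big(v_j-\phi_j(y)\big),\]
where $\{\chi_j\}$ is a finite partition of unity near $K$.

Let $K'$ be a thin closed bundle of discs around $\phi(K)$ in the fibers of $p$. Any section of $L$ which is $C^1$-close to $\tau$ along the fibers has exactly one zero in each disc, at which its derivative along the fiber is close to the identity. Replace each $\phi_j$ with a $C^0$-close normally complex map. As $\phi_j$ depends only on $y$, this turns $\tau$ into a normally complex section $\tau_0$ which is $C^1$-close to $\tau$ along the fibers.

Let $t_a$ be a perturbing family close to $s$. Let $\theta_b=(\theta_b^F,\theta_b^L)$ be a family of the form (\ref{theta}) for $p^*F\oplus L$ near $K'$, with $b$ small. By $(*)$,
\[t'_{a,b}:=\big(p^*t_a+\theta_b^F,\ \tau_0+\theta_b^L\big)\]
is a perturbing family for $s'$. Its second component vanishes exactly on a smooth section $\phi_b$ of $p$. By Lemma \ref{implicit}, the family $\theta_b^F\circ\phi_b$ is normally complex. It is small and independent of $a$, so by $(*)$,
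\[t''_{a,b}:=t_a+\theta_b^F\circ\phi_b\]
is a perturbing family for $s$.

The map $(y,a,b)\mapsto(\phi_b(y),a,b)$ is a homeomorphism from the zero set of $t''$ to that of $t'$. It preserves curves and their maps to $X$, and it preserves stabilizers because $\phi_b$ is an equivariant section. It preserves the orientation of each stratum because the fiber derivative of $\tau_0+\theta_b^L$ is close to the identity. The two families therefore define the same cycle in $X^k\times P$.
\end{proof}

\section{Defining the integer counts}

Fix $\co$ and $k$. For a smooth chart $\K$, let $[\K]$ be the class obtained from any holomorphic model. It is well defined by Propositions \ref{domination}, \ref{homotopy} and \ref{submersion}, and homotopy invariant by Propositions \ref{existence} and \ref{homotopy}. If $j$ is a smooth embedding, a model of $j_*\K$ restricts to a model of $\K$ with a homotopic holomorphic chart. Hence
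\begin{equation}\label{push}
[j_*\K]=[\K].
\end{equation}

\begin{lemma}\label{moves}
Let $\K$ be any chart, and let $j$ be an equivariant fibrewise embedding of $\T$ in a smooth $G$-manifold with a submersion to $B$. Then $[\K]:=[j_*\K]$ is independent of $j$. It is unchanged by the moves and cobordisms in Theorem \ref{HS}.
\end{lemma}

\begin{proof}
By Lemma \ref{embedding} and (\ref{push}), it suffices to compare embeddings of the form $(\pi,\iota_0)$ and $(\pi,\iota_1)$. The embeddings
\[(\pi,\iota_0,0),\qquad(\pi,\iota_0,\iota_1),\qquad(\pi,0,\iota_1)\]
are joined by linear isotopies, so (\ref{push}) and homotopy invariance give independence of $j$.

Move (a) is pushforward along the zero section, so it preserves $[\K]$ by transitivity of pushforwards.

For (b), choose a smooth pushforward of the enlarged chart, and a model of it. The groups $G'$ and $G'_\C$ act freely on the respective tubular neighborhoods. Dividing these neighborhoods by them gives a smooth pushforward of the original chart and a model of it, with the same holomorphic chart.

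For (c), choose $\iota$ by Lemma \ref{embedding} over $B$. The resulting map $\T\to B'\times V_\R$ is a fibrewise embedding over both bases. A tubular neighborhood over $B'$, chosen fibrewise smooth over $B$, serves for both. A model over $B'$ is also a model over $B$.

For a cobordism, choose $\iota$ as in Lemma \ref{embedding}, together with an invariant fibrewise smooth function to $[0,1]$ which cuts out the two ends transversely at $0$ and $1$. These embed the cobordism in $B\times V_\R\times[0,1]$. A tubular neighborhood compatible with the boundary gives a homotopy between smooth pushforwards of the ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the chart from Theorem \ref{HS}, a smooth pushforward of it, and a holomorphic model. The holomorphic chart still has the moduli space as its zero set. A generic member of a perturbing family satisfies (1) and (2) by Proposition \ref{strata} and Sard's theorem, and its class $[\N_\co^{+k}]$ is $[\K]$.

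By Lemma \ref{moves}, this class is independent of all choices, including the $\omega$-tame structure $J$. Tameness is an open condition, so along a path of symplectic forms we may locally use the same $J$ and the same chart. This proves (3).

It remains to interpret $n_{g,\beta}(\alpha_1,\dots,\alpha_k)$ as a count. By versality, the total space of the family of curves over $Y$ is an orbifold, so a small homotopy makes $f$ smooth. The curves in $\N_{g,\beta}$ with $k$ points then form an oriented manifold with a smooth map to $X^k$. The boundary of its image is covered by smooth images of manifolds of dimension at most $d(g,\beta)+2k-2$. A product of generic cycles dual to the $\alpha_i$ misses this boundary, and meets the manifold transversely in finitely many points. Their signed number is $n_{g,\beta}(\alpha_1,\dots,\alpha_k)$.
\end{proof}

\section{Generalizations and open questions}\label{further}

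\subsection{Exploded targets}
The local arguments above rely on the strata being analytic, so we expect them to allow bases with toric singularities, as occur for exploded manifolds. To recover that part of \cite{P} by this method, one would also need a version of Theorem \ref{HS} for exploded targets. We do not know of one.

\subsection{Comparison between constructions}
Our invariants follow the same prescription as those of \cite{P} and \cite{BX}, and they satisfy Parker's formula in the local model of a rigid curve. We have not proved that the three constructions give equal numbers in general. For \cite{P}, this would include a comparison of the Kuranishi structures of \cite{P2} with global charts. We have also not treated the product property in \cite{BX}, which is used in Floer theory but is not needed for Theorem \ref{main}.

\end{document}
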